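\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\newtheorem{corr}[thmm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Singular and Steenrod homology]{Singular and Steenrod homology agree up to twice the local connectivity}
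\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $LC^{n-1}$ compact metric space, the natural map from singular to Steenrod homology is an isomorphism in degrees at most $2n-2$ and is onto in degree $2n-1$. This doubles the classical range. The kernel in degree $2n-1$ is a cotorsion group, and it consists of the infinite sums of Whitehead products. There is a converse: a locally simply connected compactum is $LC^n$ if and only if the two theories agree through degree $2n$ on all of its open subsets. In finite dimensions, agreement in all degrees therefore characterizes the ANRs among locally simply connected compacta.
\end{abstract}

\maketitle

\section*{Introduction}

A compactum with bad local structure can have singular homology classes that no map to a polyhedron detects. The Hawaiian earring has many in degree one \cite{Eda}. Barratt and Milnor \cite{BM} showed that the shrinking wedge of $n$-spheres, $n\geq2$, has uncountable homology in degree $2n-1$, which is above its dimension. Recently Conner, Herfort, Kent and Pave\v si\'c \cite{CHKP} proved that for every Peano continuum $X$ the kernel of $H_1(X)\to\check H_1(X)$ is cotorsion, so that it splits off when $\check H_1(X)$ is torsion-free. We show that these results describe a single phenomenon, and we determine how much local connectivity is needed to exclude it.

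The map from singular to \v Cech homology factors through Steenrod homology $H^{\St}_*$, the exact theory for which Alexander duality holds. We write $\tau_q\colon H_q(X)\to H_q^{\St}(X)$ for the first factor. The general comparison theorems known to us stop at the local connectivity of $X$. If $X$ is an $LC^{n-1}$ compactum, then singular and \v Cech homology agree in degrees less than $n$, by Marde\v si\'c \cite{Mar}, and $H_n(X)\to\check H_n(X)$ is onto, by Eda and Kawamura \cite{EK1}. See \cite[\S6]{Mel} for the Steenrod versions and \cite{AB} for homotopy groups. The true range is twice as long.

\begin{thmm}[\ref{thm:range}]\label{A}
Let $n\geq1$ and let $X$ be a locally compact, separable, $LC^{n-1}$ metric space. Then $\tau_q$ is an isomorphism for $q\leq 2n-2$ and is onto for $q=2n-1$. The same holds for stable homotopy groups.
\end{thmm}

Nothing is assumed about the dimension of $X$ or about its local structure in degrees $n$ and higher. Both bounds are sharp (Remark \ref{rmk:sharp}). In this range singular homology can now be computed from \v Cech cohomology.

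\begin{corr}[\ref{cor:formula}]
If $X$ is an $LC^{n-1}$ compactum and $q\leq2n-2$, then
\[H_q(X)\cong\Hom\bigl(\check H^q(X),\Z\bigr)\oplus\Ext\bigl(\check H^{q+1}(X),\Z\bigr).\]
If also $X\subset S^m$, then $\tilde H_q(X)\cong\tilde H^{m-q-1}(S^m\setminus X)$.
\end{corr}

In the first degree where the two theories can differ, every class in the kernel is of the kind found by Barratt and Milnor, provided that the base points of the summands are allowed to vary.

\begin{thmm}[\ref{thm:kernel}, \ref{thm:split}]\label{B}
Let $X$ be an $LC^{n-1}$ compactum. The kernel of $\tau_{2n-1}$ is cotorsion, and it consists of the infinite sums of Whitehead products of shrinking $n$-spheres. For every $q\leq2n-1$ the map $H_q(X)\to\check H_q(X)$ is onto with cotorsion kernel. It splits if $q\leq2n-2$ or if $\check H_q(X)$ is torsion-free.
\end{thmm}

For $n=1$, Whitehead products are commutators, and the last two sentences are the splitting theorem of \cite{CHKP}. That paper also poses a conjecture on the isomorphism type of the kernel for Peano continua in $\mathbb R^3$, which we do not decide here.

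The range in Theorem \ref{A} is optimal for each individual space, once open subsets are taken into account.

\begin{thmm}[\ref{thm:criterion}]\label{C}
Let $X$ be a locally compact, separable, $LC^1$ metric space and let $n\geq1$. Then $X$ is $LC^n$ if and only if $\tau_q$ is an isomorphism for every open subset of $X$ and every $q\leq2n$.
\end{thmm}

\begin{corr}[\ref{cor:ANR}]
A finite-dimensional $LC^1$ compactum is an ANR if and only if singular and Steenrod homology agree on all of its open subsets.
\end{corr}

To prove Theorem \ref{A} we study the cofiber of $\tau$. It satisfies Mayer--Vietoris, so a class in its lowest nonzero degree breaks into small pieces, and each piece breaks up again. The pieces are indexed by a tree, and in Section \ref{sec:construction} we add them all up. A homology class need not be spherical, so we do this in stable homotopy. There Freudenthal's theorem makes small classes spherical through degree $2n-1$, which accounts for the range.

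Infinite sums at one base point go back to \cite{BM} and were developed in \cite{EK2,Bra}. Our sums over a tree are a higher-dimensional form of the infinite products with moving base points in \cite{CHKP}. The method of proving that a group is cotorsion by solving equations comes from Herfort and Hojka \cite{HH}. The proof of Theorem \ref{C} combines the finite-rank obstruction of \cite{BM} with Baire category, used in the manner of Pawlikowski's proof \cite{Paw} of Shelah's theorem \cite{She} and of its homological version by Conner and Corson \cite{CC}.

\section{Definitions and notation}

\subsection*{Conventions.}
Throughout, $n\geq1$ and $X$ is a locally compact separable metric space. We regard $X$ as a subspace of the Hilbert cube $Q$, with the metric $\sum2^{-k}|s_k-t_k|$. Balls in $Q$ are convex. For compact $C\subset Q$, let $N_i(C)$ be the open $(1/i)$-neighborhood of $C$ in $Q$.

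The space $X$ is $LC^{n-1}$ if each neighborhood $U$ of a point contains a neighborhood $V$ of that point such that every map $S^j\to V$ with $j\leq n-1$ is null-homotopic in $U$. Coefficients are integers unless they are displayed. A class and its image under an inclusion are denoted by the same symbol. An abelian group $A$ is \emph{cotorsion} if $\Ext(\mathbb Q,A)=0$. Then $\Ext(B,A)=0$ for every torsion-free $B$. Divisible groups are cotorsion, and so are extensions of cotorsion groups \cite[Chapter 9]{Fuc}.

\subsection*{Steenrod homology.}
Let $E$ be the sphere spectrum $\Sph$ or the Eilenberg--Mac Lane spectrum $H\Z$. For a space $Y$ put $E[Y]=E\wedge|\operatorname{Sing}Y|_+$. For compact $C\subset Q$ and arbitrary $Y\subset Q$ put
\[E^{\St}[C]=\holim_i E[N_i(C)],\qquad E^{\St}[Y]=\hocolim_{C\subset Y\text{ compact}}E^{\St}[C].\]
The inclusions $C\subset N_i(C)$ induce a natural map $\tau\colon E[Y]\to E^{\St}[Y]$. For $E=H\Z$ it gives $\tau_q\colon H_q(Y)\to H^{\St}_q(Y)$, whose target is Steenrod homology with compact supports.

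We use the following classical facts \cite{Ste,Mil,EH,Mel}. If $X$ is the inverse limit of a sequence of finite polyhedra $P_i$, there are natural exact sequences
\begin{gather}
0\to{\varprojlim}^1H_{q+1}(P_i)\to H_q^{\St}(X)\to\check H_q(X)\to0,\label{eq:milnor}\\
0\to\Ext(\check H^{q+1}(X),\Z)\to H_q^{\St}(X)\to\Hom(\check H^q(X),\Z)\to0,\label{eq:uct}
\end{gather}
and the second one splits. For compact $X\subset S^m$ we have $\tilde H_q^{\St}(X)\cong\tilde H^{m-q-1}(S^m\setminus X)$.

For $E=\Sph$ and nonempty $Y$, let $\sigma_q(Y)$ and $\sigma_q^{\St}(Y)$ be the reduced groups, that is, the kernels of the maps from $\pi_q\Sph[Y]$ and $\pi_q\Sph^{\St}[Y]$ to $\pi_q\Sph$. The \emph{stabilization} $\pi_q(Y,y)\to\sigma_q(Y)$ is a homomorphism which is unaffected by a change of base point. Let $D[Y]$ be the cofiber of $\tau\colon\Sph[Y]\to\Sph^{\St}[Y]$ and put $D_q(Y)=\pi_qD[Y]$. There is an exact sequence
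\begin{equation}\label{eq:les}
\cdots\to\sigma_q(Y)\xrightarrow{\tau}\sigma^{\St}_q(Y)\to D_q(Y)\xrightarrow{\partial}\sigma_{q-1}(Y)\to\cdots.
\end{equation}

\begin{lem}\label{lem:formal}
\begin{enumerate}[(a)]
\item $D_q(Y)=0$ for $q\leq-2$, and every element of $D_q(Y)$ comes from a compact subset of $Y$.
\item For open $O,O'\subset X$ the following sequence is exact:
\[D_q(O)\oplus D_q(O')\to D_q(O\cup O')\to D_{q-1}(O\cap O').\]
\item The cofiber of $\tau\colon H\Z[Y]\to H\Z^{\St}[Y]$ is $H\Z\wedge D[Y]$.
\end{enumerate}
\end{lem}

\begin{proof}
A homotopy limit of a tower of connective spectra has no homotopy below degree $-1$. This and the definition give (a).

For (b), let $C\subset O$ and $C'\subset O'$ be compact. Then $N_i(C\cup C')=N_i(C)\cup N_i(C')$, and the sets $N_i(C)\cap N_i(C')$ form a neighborhood basis of $C\cap C'$. Homotopy pushouts of spectra are homotopy pullbacks, so they commute with homotopy limits. Hence $\Sph^{\St}$ takes the square formed by $C\cap C'$, $C$, $C'$ and $C\cup C'$ to a homotopy pushout. As $C$ and $C'$ grow, $C\cup C'$ and $C\cap C'$ are cofinal among the compact subsets of $O\cup O'$ and $O\cap O'$. So $\Sph^{\St}$ takes the square formed by $O$ and $O'$ to a homotopy pushout. The functor $\Sph[\,\cdot\,]$ does the same by excision, and therefore so does $D$.

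For (c), it suffices to show that $H\Z\wedge(\cdot)$ commutes with the homotopy limit of a tower of connective spectra. The spectrum $H\Z$ has a CW model with finite skeleta, and smashing with a finite spectrum commutes with homotopy limits. Replacing $H\Z$ by its $k$-skeleton changes neither side in degrees below $k-1$. Now let $k\to\infty$.
\end{proof}

\subsection*{Good pairs.}
For a nonempty finite complex $M$, let $M^+$ be $M$ with the cone on its $(n-1)$-skeleton attached. This complex is $(n-1)$-connected.

\begin{defn}
A pair $(U,V)$ of nonempty connected open subsets of $X$, with $V\subset U$, is \emph{good} if every map from a finite complex $M$ to $V$ extends to a map $M^+\to U$.
\end{defn}

When $n=1$, a sum of Whitehead products means a product of commutators.

\begin{lem}\label{lem:good}
Let $X$ be $LC^{n-1}$. Every connected open neighborhood $U$ of a point $x$ contains a neighborhood $V$ of $x$ such that $(U,V)$ is good. For a good pair and $x\in V$ the following hold.
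\begin{enumerate}[(a)]
\item The map $\sigma_q(V)\to\sigma_q(U)$ is zero for $q<n$. For $n\leq q\leq2n-1$, each class in its image is the stabilization of an element of $\pi_q(U,x)$.
\item Suppose that $a\in\pi_q(V,x)$ stabilizes to zero in $\sigma_q(V)$. If $q\leq2n-2$, then $a$ is trivial in $\pi_q(U,x)$. If $q=2n-1$, then its image is a finite sum of Whitehead products of elements of $\pi_n(U,x)$.
\item For $q=n$, parts (a) and (b) also hold with $H_n$ in place of $\sigma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose connected open neighborhoods $V=V_0\subset\dots\subset V_n=U$ of $x$ so that $j$-spheres in $V_j$ contract in $V_{j+1}$. A map $M\to V$ then extends over the cone on $M^{(n-1)}$, one skeleton at a time.

Each class and each relation in (a)--(c) is carried by a finite complex $M$ mapping to $V$, so it is enough to check the statements in $M^+$. By Freudenthal's theorem, $\pi_q(M^+)\to\sigma_q(M^+)$ is bijective for $q\leq2n-2$ and onto for $q=2n-1$. In degree $2n-1$ its kernel is generated by the Whitehead products of elements of $\pi_n(M^+)$; see \cite[Chapter XII]{Whi} for $n\geq2$. For $n=1$ this is the statement that $\sigma_1(M^+)$ is the abelianization of $\pi_1(M^+)$. Finally, $\sigma_n(M^+)=H_n(M^+)$.
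\end{proof}

\section{Main construction}\label{sec:construction}

In this section $X$ is $LC^{n-1}$. We first define sums of infinitely many small spheres with different base points. We then study classes which can be split into smaller classes indefinitely.

\subsection{Shrinking forests}
A \emph{forest} is a finite disjoint union of rooted trees in which each vertex has finitely many children. The level of a vertex $v$ is $|v|$, and roots have level $0$. The set of children of $v$ is $v^+$; it may be empty.

\begin{defn}
A \emph{shrinking forest} in $X$ is a forest together with sets $W_v\subset V_v\subset U_v$, for each vertex $v$, such that
\begin{enumerate}[(i)]
\item $(V_v,W_v)$ and $(U_v,V_v)$ are good pairs,
\item the closure $\overline U_v$ in $X$ is compact and has diameter at most $2^{-|v|}$, and
\item $\overline U_u\subset W_v$ for $u\in v^+$.
\end{enumerate}
We fix points $x_v\in W_v$, an ordering of each $v^+$, and paths $\gamma_u$ in $W_v$ from $x_v$ to $x_u$ for $u\in v^+$.
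\end{defn}

By Lemma \ref{lem:good}, every point lies in the smallest member of an arbitrarily small triple satisfying (i) and (ii).

\subsection{Infinite sums}
In the next lemma homotopy groups are written multiplicatively, so that $q=1$ is included, and $\gamma\cdot y$ denotes change of base point.

\begin{lem}\label{lem:sum}
Fix a shrinking forest, an integer $q\geq1$, integers $m_v\geq1$, and elements $c_v\in\pi_q(U_v,x_v)$. The system
\begin{equation}\label{eq:system}
y_v=c_v\Bigl(\prod_{u\in v^+}\gamma_u\cdot y_u\Bigr)^{m_v}
\end{equation}
has exactly one solution with $y_v\in\pi_q(U_v,x_v)$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of families $f=(f_v)$ of maps $(I^q,\partial I^q)\to(U_v,x_v)$. Fix representatives of the $c_v$. Using fixed formulas for concatenation and change of base point, the right side of \eqref{eq:system} defines a map $\Phi\colon\mathcal F\to\mathcal F$.

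There are finitely many non-overlapping boxes in $I^q$ on each of which $(\Phi f)_v$ is a rescaled copy of some $f_u$ with $u\in v^+$. Outside these boxes $(\Phi f)_v$ does not depend on $f$. By iteration, $(\Phi^kf)_v$ has the same description, with copies of maps $f_w$ for which $|w|=|v|+k$. Since $f_w$ takes values in $U_w$,
\begin{equation}\label{eq:contract}
\operatorname{dist}\bigl((\Phi^kf)_v,(\Phi^kf')_v\bigr)\leq2^{-k}\qquad\text{for all }f,f'\in\mathcal F.
\end{equation}
For $k\geq1$ the values of $(\Phi^kf)_v$ lie in a fixed compact subset of $U_v$, namely the union of the images of $c_v$ and the $\gamma_u$ with the sets $\overline U_u$, $u\in v^+$. Taking $f'=\Phi^lf$ in \eqref{eq:contract}, we see that $\Phi^kf$ converges uniformly to a family $g\in\mathcal F$. It satisfies $\Phi g=g$, so it represents a solution.

Suppose that $f$ represents any solution. Choose based homotopies in $U_v$ from $f_v$ to $(\Phi f)_v$, and regard them as families $f^t\in\mathcal F$ for $t\in[0,1]$. Then $\Phi^kf^t$ is a homotopy from $\Phi^kf$ to $\Phi^{k+1}f$. By \eqref{eq:contract} it stays within $2^{-k}$ of $\Phi^kg=g$. Run this homotopy during the time interval $[1-2^{-k},1-2^{-k-1}]$, for each $k\geq0$. The result extends continuously to time $1$, and is a based homotopy in $U_v$ from $f_v$ to $g_v$.
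\end{proof}

When all $m_v=1$, we call $y_v$ the \emph{infinite sum} of the elements $c_w$, taken over $v$ and its descendants.

\begin{lem}\label{lem:stable}
Fix a shrinking forest and let $q\leq2n-1$.
\begin{enumerate}[(a)]
\item Given $c_v\in\sigma_q(W_v)$ and integers $m_v\geq1$, there are $y_v\in\sigma_q(U_v)$ with $y_v=c_v+m_v\sum_{u\in v^+}y_u$.
\item Suppose that $y_v\in\sigma_q(W_v)$ and $y_v=\sum_{u\in v^+}y_u$ for all $v$. If $q\leq2n-2$, then $y_v$ vanishes in $\sigma_q(U_v)$. If $q=2n-1$, there are finite sums $c_v$ of Whitehead products of elements of $\pi_n(U_v,x_v)$ whose infinite sums stabilize to the classes $y_v$ in $\sigma_q(U_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q<n$ the maps $\sigma_q(W_v)\to\sigma_q(U_v)$ are zero, and both parts are immediate. Let $q\geq n$.

For (a), use Lemma \ref{lem:good}(a) to represent $c_v$ by an element of $\pi_q(U_v,x_v)$. Solve \eqref{eq:system} and stabilize.

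For (b), choose $a_v\in\pi_q(V_v,x_v)$ stabilizing to $y_v$ in $\sigma_q(V_v)$. Define $c_v\in\pi_q(V_v,x_v)$ by
\[a_v=c_v\prod_{u\in v^+}\gamma_u\cdot a_u.\]
Then $c_v$ stabilizes to zero in $\sigma_q(V_v)$, and the images of the $a_v$ in $\pi_q(U_v,x_v)$ solve \eqref{eq:system} with all $m_v=1$. Apply Lemma \ref{lem:good}(b) to the pair $(U_v,V_v)$. For $q=2n-1$ this gives the assertion. For $q\leq2n-2$ it shows that every $c_v$ is trivial in $\pi_q(U_v,x_v)$. The trivial elements then also solve the system, so by uniqueness every $a_v$ is trivial in $\pi_q(U_v,x_v)$.
\end{proof}

\subsection{Steenrod classes}
In the Steenrod theory the corresponding vanishing statement holds in every degree.

\begin{lem}\label{lem:steenrod}
Let $C_v\subset Q$ be nonempty compact sets indexed by a forest. Suppose that $C_u\subset C_v$ for $u\in v^+$ and that $\diam C_v\to0$ as $|v|\to\infty$. Let $z_v\in\pi_qE^{\St}[C_v]$ be reduced classes such that $z_v=m_v\sum_{u\in v^+}z_u$ for some integers $m_v\geq1$. Then every $z_v$ is zero.
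\end{lem}

\begin{proof}
After repeating each child of each vertex $v$ a total of $m_v$ times, together with its descendants, we may assume that all $m_v=1$. Let $\tilde E[Y]$ be the homotopy fiber of $E[Y]\to E$, and put
\[F_{k,i}=\bigvee_{|v|=k}\tilde E[N_i(C_v)].\]
Inclusions make this an inverse system in both indices.

Fix $k$. If $l$ is large and $|u|=l$, then $N_l(C_u)$ lies in a ball of radius $1/k$ about a point of $C_u$. This ball is convex and is contained in $N_k(C_v)$, where $v$ is the ancestor of $u$ at level $k$. So $F_{l,l}\to F_{k,k}$ is null-homotopic. The diagonal is cofinal, and hence $\holim_k\holim_iF_{k,i}$ is contractible. By the Milnor exact sequence its $q$th homotopy group maps onto $\varprojlim_k\pi_q\holim_iF_{k,i}$, which is therefore zero. The tuples $(z_v)_{|v|=k}$ form an element of this inverse limit.
\end{proof}

\section{The comparison theorem}

\begin{lem}\label{lem:fragment}
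Let $X$ be $LC^{n-1}$ and suppose that $D_{q-1}$ vanishes on all open subsets of $X$. Let $O\subset X$ be open and let $d\in D_q(O)$.
\begin{enumerate}[(a)]
\item For every open cover of $O$, the class $d$ is a finite sum of classes coming from members of the cover.
\item There are a shrinking forest in $O$ and classes $d_v\in D_q(W_v)$ such that $d=\sum_{|v|=0}d_v$ and $d_v=\sum_{u\in v^+}d_u$ for all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}(a), $d$ comes from the union of finitely many members of the cover. Part (a) follows from Lemma \ref{lem:formal}(b) by induction on their number. To obtain the roots in (b), apply (a) to a cover of $O$ by the smallest members of small triples. To obtain the children of $v$, do the same for $d_v\in D_q(W_v)$.
\end{proof}

\begin{thm}\label{thm:range}
If $X$ is $LC^{n-1}$, then $D_q(X)=0$ for $q\leq2n-1$. Consequently both $\sigma_q(X)\to\sigma_q^{\St}(X)$ and $H_q(X)\to H_q^{\St}(X)$ are isomorphisms for $q\leq2n-2$ and are onto for $q=2n-1$.
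\end{thm}

\begin{proof}
We show by induction on $q\leq2n-1$ that $D_q$ vanishes on all open subsets of $X$. This holds for $q\leq-2$. Assume it for $q-1$. Let $O$ be open, let $d\in D_q(O)$, and choose classes $d_v$ as in Lemma \ref{lem:fragment}(b).

The classes $\partial d_v\in\sigma_{q-1}(W_v)$ satisfy the hypothesis of Lemma \ref{lem:stable}(b), and $q-1\leq2n-2$. So they vanish in $U_v$, and $\partial d=0$. As $O$ and $d$ were arbitrary, \eqref{eq:les} shows that $\sigma_q^{\St}\to D_q$ is onto for every nonempty open set.

Lift each $d_v$ to $z_v\in\sigma_q^{\St}(W_v)$. By \eqref{eq:les} there are $c_v\in\sigma_q(W_v)$ with
\[z_v=\tau c_v+\sum_{u\in v^+}z_u.\]
Lemma \ref{lem:stable}(a) provides $y_v\in\sigma_q(U_v)$ with $y_v=c_v+\sum_{u\in v^+}y_u$. Hence
\[z_v-\tau y_v=\sum_{u\in v^+}(z_u-\tau y_u)\qquad\text{in }\sigma_q^{\St}(\overline U_v).\]
By Lemma \ref{lem:steenrod}, $z_v=\tau y_v$ in this group. So $d_v$ vanishes in $D_q(\overline U_v)$, and $d=0$. This completes the induction.

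We have shown that $D[X]$ is $(2n-1)$-connected. Then so is $H\Z\wedge D[X]$, and the homology statement follows from Lemma \ref{lem:formal}(c).
\end{proof}

\begin{cor}\label{cor:formula}
Let $X$ be an $LC^{n-1}$ compactum and let $q\leq2n-2$.
\begin{enumerate}[(a)]
\item $H_q(X)\cong\Hom(\check H^q(X),\Z)\oplus\Ext(\check H^{q+1}(X),\Z)$.
\item If $X\subset S^m$, then $\tilde H_q(X)\cong\tilde H^{m-q-1}(S^m\setminus X)$.
\item A map between $LC^{n-1}$ compacta which is an isomorphism on \v Cech cohomology is an isomorphism on $H_q$.
\item If $X=\varprojlim P_i$ is also $(n-1)$-connected and $q\geq1$, there is an exact sequence
\[0\to{\varprojlim}^1\sigma_{q+1}(P_i)\to\pi_q(X)\to\varprojlim\sigma_q(P_i)\to0.\]
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a)--(c) follow from Theorem \ref{thm:range}, the natural sequence \eqref{eq:uct}, and Alexander duality for Steenrod homology. In (d), Freudenthal's theorem and Theorem \ref{thm:range} give $\pi_q(X)\cong\sigma_q(X)\cong\sigma_q^{\St}(X)$. The displayed sequence is the Milnor sequence of the last group.
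\end{proof}

\section{Cotorsion kernels and splittings}

\begin{defn}
Take a shrinking forest in $X$ and, for each $v$, a finite sum $c_v$ of Whitehead products of elements of $\pi_n(U_v,x_v)$. Form the infinite sums $y_v\in\pi_{2n-1}(U_v,x_v)$ at the roots and add their Hurewicz images in $H_{2n-1}(X)$. We call the result a \emph{Barratt--Milnor class}.
\end{defn}

\begin{thm}\label{thm:kernel}
If $X$ is $LC^{n-1}$, then the kernel of $\tau_{2n-1}$ is the set of Barratt--Milnor classes. If $X$ is also compact, then this kernel is cotorsion.
\end{thm}

\begin{proof}
Whitehead products have zero Hurewicz image. So for a Barratt--Milnor class, the Hurewicz images of the $y_v$ satisfy $y_v=\sum_{u\in v^+}y_u$ in $H_{2n-1}(\overline U_v)$. By Lemma \ref{lem:steenrod} they are killed by $\tau$.

Conversely, $D[X]$ is $(2n-1)$-connected, so $D_{2n}(X)\to\pi_{2n}(H\Z\wedge D[X])$ is an isomorphism by the Hurewicz theorem. By Lemma \ref{lem:formal}(c), $\ker\tau_{2n-1}$ is therefore the image of
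\begin{equation}\label{eq:image}
D_{2n}(X)\xrightarrow{\partial}\sigma_{2n-1}(X)\to H_{2n-1}(X).
\end{equation}
Theorem \ref{thm:range} applies to every open subset of $X$, so Lemma \ref{lem:fragment} applies with $q=2n$. Given $d\in D_{2n}(X)$, choose classes $d_v$ as in part (b) of that lemma. Lemma \ref{lem:stable}(b), applied to the classes $\partial d_v$, shows that the image of $d$ is a Barratt--Milnor class.

Now let $X$ be compact. The free resolution of $\mathbb Q$ on the generators $1/i!$ shows that a group is cotorsion if and only if every system
\begin{equation}\label{eq:cotorsion}
z_i=\kappa_i+(i+1)z_{i+1},\qquad i\geq0,
\end{equation}
with constants $\kappa_i$ in the group has a solution in the group. Let $\kappa_i\in\ker\tau_{2n-1}$ be given.

By compactness there is a shrinking forest in which the sets $W_v$ of each level cover $X$. Lift $\kappa_i$ along \eqref{eq:image}, and use Lemma \ref{lem:fragment}(a) to write the lift as $\sum_{|v|=i}d_v$ with $d_v\in D_{2n}(W_v)$. Put $c_v=\partial d_v$, so that $\tau c_v=0$. By Lemma \ref{lem:stable}(a) there are $y_v\in\sigma_{2n-1}(U_v)$ with
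\[y_v=c_v+(|v|+1)\sum_{u\in v^+}y_u.\]
Lemma \ref{lem:steenrod} gives $\tau y_v=0$ in $\sigma^{\St}_{2n-1}(\overline U_v)$. Hence the images $z_i$ of $\sum_{|v|=i}y_v$ in $H_{2n-1}(X)$ lie in $\ker\tau_{2n-1}$, and they solve \eqref{eq:cotorsion}.
\end{proof}

\begin{thm}\label{thm:split}
Let $X$ be an $LC^{n-1}$ compactum and let $q\leq2n-1$. There is an exact sequence
\[0\to K_q\to H_q(X)\to\check H_q(X)\to0\]
in which $K_q$ is cotorsion. The sequence splits if $q\leq2n-2$ or if $\check H_q(X)$ is torsion-free.
\end{thm}

\begin{proof}
By Theorem \ref{thm:range} and \eqref{eq:milnor}, the map is onto and its kernel fits into an exact sequence
\[0\to\ker\tau_q\to K_q\to{\varprojlim}^1H_{q+1}(P_i)\to0.\]
The group on the right is divisible, because ${\varprojlim}^1$ is right exact and vanishes on towers of finite groups. The group on the left is zero for $q\leq2n-2$ and cotorsion for $q=2n-1$. So $K_q$ is cotorsion, and it is divisible when $q\leq2n-2$. Both splitting statements follow.
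\end{proof}

\section{A criterion for local connectivity}

We now show that if $X$ is $LC^{n-1}$ but not $LC^n$, then the two theories differ in degree $2n-1$ or $2n$ on some open subset. In the lemmas of this section $n\geq2$.

Fix a space $U$ and a prime field $\F$. For $\zeta\in H_{2n}(U)$, consider the image of $\zeta$ in $H_{2n}(U\times U;\F)$ under the diagonal map, and let $\Delta\zeta$ be its K\"unneth component in $H_n(U;\F)\otimes H_n(U;\F)$. The \emph{rank} of $\zeta$ is the least number of simple tensors with sum $\Delta\zeta$. It is finite and subadditive, and it does not increase when $\zeta$ is multiplied by an integer. We will see that if the two theories agree, then ranks are both unbounded and bounded.

We need a little descriptive set theory \cite{Kec}. The singular $q$-chains of a Polish space $Y$, with countable coefficients, are finite formal sums of points of the Polish space of maps $\Delta^q\to Y$. They form a standard Borel space on which sums, boundaries, cross products and induced maps are Borel. A set defined by the existence of countably many chains or maps satisfying Borel conditions is therefore analytic.

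A \emph{null sequence} at $x$ is a sequence of maps $f_j\colon(I^q,\partial I^q)\to(X,x)$ whose images converge to $x$. We take $q\geq2$. For $t\in\{0,1\}^\N$, let $f(t)$ be the infinite concatenation whose $j$th term is $f_j$ if $t_j=1$ and is constant otherwise. It depends continuously on $t$. If $t$ vanishes on a finite set $J$, then
\begin{equation}\label{eq:flip}
[f(t+1_J)]=[f(t)]+\sum_{j\in J}[f_j]
\end{equation}
in the $q$th homotopy group of the union of the images of all the $f_j$.

\begin{lem}\label{lem:baire}
If countably many analytic sets cover $\{0,1\}^\N$, then there are one of them, $A$, and an integer $j_0$ with the following property. For every finite set $J$ of integers greater than $j_0$, there is $t\in A$ which vanishes on $J$ and has $t+1_J\in A$.
\end{lem}

\begin{proof}
Analytic sets have the Baire property. So one of the sets, $A$, is comeager in a cylinder determined by the first $j_0$ coordinates, for some $j_0$. Flipping the coordinates in $J$ is a homeomorphism of this cylinder. The intersection of $A$ with its flip is comeager in the cylinder, and hence meets the open subset where $t$ vanishes on $J$.
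\end{proof}

\begin{lem}\label{lem:independent}
Let $X$ be $LC^{n-1}$ but not $LC^n$. Then there are an open set $U$, a point $x\in U$, a prime field $\F$, and a null sequence $a_1,b_1,a_2,b_2,\dots$ of $n$-spheres in $U$ at $x$ whose classes are linearly independent in $H_n(U;\F)$.
\end{lem}

\begin{proof}
Let $x$ be a point at which $X$ is not $LC^n$. For open neighborhoods $V\subset U$ of $x$, let $I(V,U)$ be the image of $H_n(V)\to H_n(U)$. By Lemma \ref{lem:good}(c), every $V$ contains a neighborhood $V'$ such that all elements of $I(V',U)$ are represented by spheres in $V$ based at $x$. We use this whenever we choose a null sequence below.

There is a connected open neighborhood $U_0$ of $x$ such that spheres essential in $U_0$ occur in every neighborhood of $x$. Choose $U_1\ni x$ with $(U_0,U_1)$ good. Since $n\leq2n-2$, Lemma \ref{lem:good}(c) gives $I(V,U_1)\neq0$ for every $V$.

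We claim that for some $U$ and $\F$, the image of $H_n(V)$ in $H_n(U;\F)$ is nonzero for every $V$. Suppose not. Taking $\F=\mathbb Q$, we find $V_1$ such that $I(V_1,U_1)$ is a torsion group. If no $I(V,U_1)$ has finite exponent, choose a null sequence $f_j$ in $V_1$ with $j!\,[f_j]\neq0$ in $H_n(U_1)$. The analytic sets $\{t: m[f(t)]=0\text{ in }H_n(U_1)\}$, for $m\geq1$, cover $\{0,1\}^\N$. Lemma \ref{lem:baire} and \eqref{eq:flip} then give an $m$ with $m[f_j]=0$ for all large $j$, which is impossible. So $mI(V_2,U_1)=0$ for some $V_2$ and some $m\geq1$. Applying our supposition once for each prime factor of $m$, with multiplicity, we find $V_3$ with $I(V_3,V_2)\subset mH_n(V_2)$. Then $I(V_3,U_1)=0$, a contradiction.

Take $U$ and $\F$ as in the claim. Suppose that the image of some $H_n(V)$ in $H_n(U;\F)$ is countable. Choose a null sequence $f_j$ in $V$ with all classes nonzero in $H_n(U;\F)$. The sets on which the class of $f(t)$ is constant form a countable analytic cover of $\{0,1\}^\N$. Lemma \ref{lem:baire} and \eqref{eq:flip} show that $[f_j]=0$ for large $j$, a contradiction. So the spheres in each neighborhood of $x$ span an infinite-dimensional subspace, and the required sequence can be chosen one term at a time.
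\end{proof}

\begin{lem}\label{lem:unbounded}
Let $U$ and $\F$ be as in Lemma \ref{lem:independent}, and suppose that $\tau_{2n-1}$ is injective for $U$. Then there is a compact $C\subset U$ such that the image of $H_{2n}(C)$ in $H_{2n}(U)$ contains classes of arbitrarily large rank.
\end{lem}

\begin{proof}
The Whitehead products $w_j=[a_j,b_j]$ form a null sequence at $x$. Let $C_k$ be the union of the images of $a_j$ and $b_j$ for $j\geq k$, which is compact. For each $t$, the tails of $w(t)$ beginning at $k$ and at $k+1$ are homologous in $C_k$. Lemma \ref{lem:steenrod}, applied to a single ray, shows that $\tau_{2n-1}$ kills the class of $w(t)$. So $w(t)$ is null-homologous in $U$.

Thus $w(t)$ extends to a map $M\to U$, where $M\supset S^{2n-1}$ is a finite simplicial complex in which the sphere is null-homologous. There are countably many such complexes, and $U$ has a cofinal sequence of compact subsets containing $C_1$. For each such $M$ and each $C$ in this sequence, the set of $t$ for which $w(t)$ extends to a map $M\to C$ is analytic. Let $M$, $C$ and $j_0$ be given by Lemma \ref{lem:baire}.

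Take a finite set $J$ of integers greater than $j_0$. Choose $t$ vanishing on $J$ so that both $w(t)$ and $w(t+1_J)$ extend to maps $M\to C$. Let $M_0$ and $M_1$ be copies of $M$, with spheres $s_0$ and $s_1$. Let $S$ be a wedge of $n$-spheres $\alpha_j,\beta_j$ for $j\in J$. Form
\[Y=(S\vee M_0\vee M_1)\cup_\phi e^{2n},\qquad\phi=\sum_{j\in J}[\alpha_j,\beta_j]+s_0-s_1.\]
By \eqref{eq:flip}, the maps $a_j$, $b_j$ and the two extensions extend to a map $Y\to C$. Since $\phi$ is null-homologous, some $\zeta\in H_{2n}(Y)$ has coefficient one on the cell $e^{2n}$.

Collapsing $M_0\vee M_1$ turns $Y$ into the connected sum of $|J|$ copies of $S^n\times S^n$, up to homotopy, and takes $\zeta$ to the fundamental class. Put $H=H_n(Y;\F)$ and $B=H_n(M_0\vee M_1;\F)$, so that $H=H_n(S;\F)\oplus B$. Then
\[\Delta\zeta=\sum_{j\in J}(\pm\alpha_j\otimes\beta_j\pm\beta_j\otimes\alpha_j)+r,\qquad r\in B\otimes H+H\otimes B.\]
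The tensor $r$ has rank at most $2\dim B$, and the $a_j,b_j$ are independent in $H_n(U;\F)$. So the image of $\zeta$ in $H_{2n}(U)$ has rank at least $2|J|-2\dim B$. The space $B$ does not depend on $J$.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $U\subset X$ be open, let $\F$ be a prime field, and suppose that $\tau_{2n}$ is bijective for $U$. Then for every compact $C\subset U$, the rank is bounded on the image of $H_{2n}(C)$ in $H_{2n}(U)$.
\end{lem}

\begin{proof}
We write out the homotopy limit that defines $H_{2n}^{\St}(C)$. Its cycles form the group $G$ of sequences $(z_i,b_i)$ of singular chains in $N_i(C)$, of dimensions $2n$ and $2n+1$, with
\[\partial z_i=0,\qquad\partial b_i=z_i-z_{i+1}.\]
Such a sequence is a boundary if there are chains $w_i,e_i$ in $N_i(C)$ with $z_i=\partial w_i$ and $b_i=w_i-w_{i+1}+\partial e_i$. The map $\tau$ sends a singular cycle $z$ to the constant sequence $(z,0)$. Let $\theta\colon G\to H_{2n}(U)$ be the composite of $G\to H_{2n}^{\St}(U)$ with $\tau_{2n}^{-1}$. Its image contains the image of $H_{2n}(C)$, so it suffices to bound the rank on $\theta(G)$.

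Let $G_R$ be the set of $g\in G$ for which $\theta(g)$ has rank at most $R$. Fix a cofinal sequence of compact sets $L_l\subset U$ containing $C$. Then $g\in G_R$ if and only if there are an index $l$ and a singular cycle $z$ in $L_l$ such that
\begin{enumerate}[(i)]
\item $g-(z,0)$ is a boundary over $L_l$, and
\item the diagonal image of $z$ in $U\times U$ is homologous over $\F$ to a finite sum of cross products of cycles, at most $R$ of which have bidegree $(n,n)$.
\end{enumerate}
Hence $G_R$ is analytic for the product Borel structure on $G$.

Give each chain group the discrete topology and give $G$ the product topology. Then $G$ is a completely metrizable group. The sets of the product Borel structure are Borel for this topology, since that structure is generated by cylinders. Analytic sets are obtained from Borel sets by the Suslin operation, which preserves the Baire property in every topological space \cite[\S29]{Kec}. So each $G_R$ has the Baire property, and some $G_R$ is not meager. By Pettis's theorem \cite[9.9]{Kec}, $G_R-G_R$ is a neighborhood of zero. Therefore there is a $k$ such that $\theta(g)$ has rank at most $2R$ whenever $z_i=b_i=0$ for all $i<k$.

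Let $\rho\colon G\to H_{2n}(N_k(C))$ send a sequence to the class of $z_k$. Suppose that $\rho(g)=0$, say $z_k=\partial w_k$. Put $w_i=b_i+w_{i+1}$ for $i<k$ and $w_i=0$ for $i>k$. Subtracting the corresponding boundary from $g$ makes $z_i=b_i=0$ for $i<k$ and does not change $\theta(g)$. So the rank is at most $2R$ on $\theta(\ker\rho)$.

The image of $\rho$ lies in the image of $H_{2n}(N_{k+1}(C))$. This is finitely generated, because a compact ANR lies between $N_{k+1}(C)$ and $N_k(C)$. If $\rho(g_1),\dots,\rho(g_s)$ generate $\rho(G)$, then the rank on $\theta(G)$ is at most $2R$ plus the sum of the ranks of $\theta(g_1),\dots,\theta(g_s)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be $LC^1$ and let $n\geq1$. Then $X$ is $LC^n$ if and only if $\tau_q\colon H_q(U)\to H_q^{\St}(U)$ is an isomorphism for all open $U\subset X$ and all $q\leq2n$.
\end{thm}

\begin{proof}
If $X$ is $LC^n$, then so is every open subset, and Theorem \ref{thm:range} applies with $n+1$ in place of $n$. If $X$ is not $LC^n$, let $k$ be least such that $X$ is not $LC^k$. Then $2\leq k\leq n$. Take $U$ and $\F$ from Lemma \ref{lem:independent}, with $k$ in place of $n$. The conclusions of Lemmas \ref{lem:unbounded} and \ref{lem:bounded} contradict each other. So for this $U$, either $\tau_{2k-1}$ is not injective or $\tau_{2k}$ is not bijective.
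\end{proof}

\begin{cor}\label{cor:ANR}
A finite-dimensional $LC^1$ compactum $X$ is an ANR if and only if $H_*(U)\to H_*^{\St}(U)$ is an isomorphism for every open $U\subset X$.
\end{cor}

\begin{proof}
A finite-dimensional compactum is an ANR if and only if it is $LC^n$ for every $n$ \cite[Chapter V]{Hu}.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Neither bound in Theorem \ref{thm:range} can be raised. The shrinking wedge of $n$-spheres is $LC^{n-1}$, and $\tau_{2n-1}$ is not injective for it \cite{BM,Eda}. The product $\prod_{j\in\N}S^n_j$ is also $LC^{n-1}$, and $\tau_{2n}$ is not onto for it. Indeed, the \v Cech class $\sum_j[S^n_{2j-1}\times S^n_{2j}]$ has images of unbounded rank in the finite subproducts, whereas the images of a singular class have rank at most that of the class itself.
\end{rmk}

\end{document}
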